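\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand \z      {\mathbf z}
\newcommand \N      {\mathbb N}
\newcommand \F      {\mathcal F}
\newcommand \pt     {\mathbf{pt}}
\newcommand \susp   {\Sigma}
\newcommand \Tor    {\operatorname{Tor}}
\newcommand \sub[1] {\langle #1 \rangle}
\newcommand \cpx[1] {\lVert #1 \rVert}

\begin{document}

\title{Homotopy type of Frobenius complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $\Lambda[\rho / r]$ arise from an affine monoid $\Lambda$ by adjoining an $r$-th part of a reducible element $\rho$.
  A theorem of Tounai describes each Frobenius complex of $\Lambda[\rho / r]$, up to homotopy,
  as a point or a wedge of suspensions of Frobenius complexes of $\Lambda$.
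  We give a short proof, in which one closure operator handles every interval and every $r$.
  We also recall how the theorem yields the multi-graded Poincar\'e series of $\Lambda[\rho / r]$
  and the Frobenius complexes of numerical semigroups with two generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an affine monoid, such as a finitely generated submonoid of $\N^d$, ordered by divisibility.
Each non-zero $\lambda \in \Lambda$ determines an open interval $(0, \lambda)_\Lambda$,
whose order complex $\F(\lambda; \Lambda)$ is called a Frobenius complex.

By a result of Laudal and Sletsj{\o}e~\cite{LS}, the homology of these complexes
computes $\Tor^{K[\Lambda]}(K, K)$ for any field $K$.
Clark and Ehrenborg~\cite{CE} turned to their homotopy types, and found them by discrete Morse theory
for two families of submonoids of $\N$.

Tounai~\cite[Theorem~3.1]{T2} treated the monoid $\Lambda[\rho / r]$ obtained by adjoining to $\Lambda$
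an $r$-th part of a reducible element $\rho$, where $r \ge 2$.
He proved that
\[ \F(\lambda + k \rho / r; \Lambda[\rho / r]) \simeq
\begin{cases}
  \bigvee\limits_{\ell \rho \le \lambda} \susp^{2 \ell + k} \F(\lambda - \ell \rho; \Lambda)
  & \text{if $k = 0, 1$,} \\
  \pt & \text{if $2 \le k < r$}
\end{cases} \]
for every $\lambda \in \Lambda$.
His argument compares $\Lambda[\rho / r]$ with a second monoid $\Lambda[\rho / 2]$,
covers the intervals of the latter by two upper subsets, identifies the two pieces and their intersection,
and builds a null-homotopy from a zigzag of four poset maps.
The formula is also a case of his later theorem on gluings~\cite{T3},
whose proof uses homotopy colimits and the fiber theorems of Quillen and of Bj\"orner, Wachs and Welker.

Here we prove the formula in full from a single construction.
Split $\Lambda[\rho / r]$ into $\Lambda$ and its complement.
Given an interval $(0, \gamma)$, round each element up, by steps of $\rho / r$,
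until it lies in the same part as $\gamma$.
The elements which are rounded to $\gamma$ itself form a chain, possibly empty.
The rest of the interval deforms onto a cone or onto a Frobenius complex of $\Lambda$,
and only the bottom element of the chain changes the homotopy type when it is put back.
No reduction to $r = 2$, covering or explicit null-homotopy is needed.
The topological input is that comparable poset maps are homotopic,
and that homotopic attaching maps give homotopy equivalent spaces.

Several ideas come from earlier work.
For $r = 2$, the recursions which we reach are those of \cite[Propositions~3.3 and~3.4]{T2}.
Replacing $\rho / r$ by a proper non-zero summand of $\rho$ is one of the four maps in Tounai's zigzag;
we observe that it retracts the whole interval, which makes the other three unnecessary.
Downward closure operators were applied to Frobenius complexes in \cite{T1}.
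Deleting the fiber of a closure operator over the top element is how Kozlov~\cite{Koz}
proves a generalization of Crapo's closure theorem for M\"obius functions.
Our contribution is the choice of an upward operator adapted to $\gamma$, and the proof that results.

Section~\ref{sec : pre} fixes notation and recalls the standard facts.
The proof occupies Section~\ref{sec : main}.
Sections~\ref{sec : app} and~\ref{sec : exa}, on which it does not depend, contain known consequences and illustrations.

\section{Preliminaries} \label{sec : pre}

\subsection{Topology}

We write $\pt$ for a point, and $C L$ and $\susp L$ for the unreduced cone and suspension of $L$.
For the empty space $S^{-1}$ these are $\pt$ and $S^0$.
As in \cite{T2}, $S^{-2}$ is a symbol subject to $\susp S^{-2} = S^{-1}$.
Up to homotopy, $\susp$ distributes over wedges of pointed CW complexes.

\begin{lem} \label{lem : cone}
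  Let $X = Y \cup C L$, where $L$ is a subcomplex of a non-empty CW complex $Y$.
  \begin{enumerate}
    \item If $L$ is contractible, then $X \simeq Y$.
    \item If a subcomplex $Z$ of $Y$ is a retract of $X$, and $Z \hookrightarrow Y$ is a homotopy equivalence,
      then $X \simeq Z \vee \susp L$.
      Here $Z$ is based at the image of the apex under the retraction.
  \end{enumerate}
\end{lem}

\begin{proof}
  The homotopy type of $Y \cup_f C L$ depends only on the homotopy class of $f : L \to Y$
  \cite[Proposition~0.18]{Hat}.
  So $X \simeq Y \vee \susp L$ whenever $L \hookrightarrow Y$ is null-homotopic, and (1) follows.
  In (2), the retraction $s$ restricts to a homotopy inverse of $Z \hookrightarrow Y$.
  Hence $L \hookrightarrow Y$ is homotopic to $s|_L$, which is null-homotopic because it extends over $C L$.
\end{proof}

\subsection{Posets}

The order complex of a poset $P$, whose simplices are the finite chains, is written $\cpx P$.
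Order-preserving maps $f, g : P \to P'$ with $f(x) \le g(x)$ for all $x$
induce homotopic maps \cite[1.3]{Qui}.
In particular, $\cpx P$ is contractible if $P$ has a least element.
Likewise, if $x \mapsto \bar x$ is an order-preserving retraction of $P$ onto a subposet $Q$
with $x \le \bar x$ for all $x$, then $\cpx Q \hookrightarrow \cpx P$ is a homotopy equivalence.

\subsection{Frobenius complexes}

An \emph{affine monoid} is a finitely generated cancellative commutative monoid $\Lambda$
in which only $0$ is invertible.
It is partially ordered by declaring $\mu \le \lambda$ when $\lambda = \mu + \nu$ for some $\nu \in \Lambda$;
this $\nu$ is written $\lambda - \mu$.
The \emph{Frobenius complexes} of $\Lambda$ are
\[ \F(\lambda; \Lambda) = \cpx{(0, \lambda)_\Lambda} \quad (\lambda \neq 0), \qquad \F(0; \Lambda) = S^{-2}. \]

Only finitely many elements lie below a given $\lambda$.
Indeed, the expressions of $\lambda$ in $d$ fixed non-zero generators form an antichain in $\N^d$,
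which is finite by Dickson's lemma, and every $\mu \le \lambda$ is a partial sum of one of them.
For $\rho \neq 0$ we may therefore put
\[ \ell_\rho(\lambda) = \max \{\, \ell \in \N \mid \ell \rho \le \lambda \,\}. \]

\section{The main theorem} \label{sec : main}

Fix an affine monoid $\Lambda$, an integer $r \ge 2$, and a reducible element
\[ \rho = \sigma + \tau \qquad (\sigma, \tau \in \Lambda \setminus \{ 0 \}). \]
Let $\Gamma = \Lambda[\rho / r]$ be the quotient of $\Lambda \oplus \N \alpha$ by the relation $r \alpha = \rho$,
so that $\alpha$ is the element $\rho / r$.
Each element of $\Gamma$ is uniquely of the form
\[ \lambda + k \alpha \qquad (\lambda \in \Lambda, \ 0 \le k < r), \]
and such expressions are added by carrying $r \alpha$ to $\rho$.
It follows that $\Gamma$ is again an affine monoid.
Since $k$ is additive modulo $r$, the order of $\Gamma$ restricts to that of $\Lambda$.
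Note also that
\begin{equation} \label{eqn : alpha}
  \text{$\alpha$ is the least element of $\Gamma \setminus \Lambda$.}
\end{equation}
We abbreviate $\F(\gamma; \Gamma)$ to $F(\gamma)$.

\begin{thm}[Tounai] \label{thm : main}
  Let $\lambda \in \Lambda$ and $0 \le k < r$. Then
  \[ F(\lambda + k \alpha) \simeq
  \begin{cases}
    \bigvee\limits_{\ell = 0}^{\ell_\rho(\lambda)} \susp^{2 \ell + k} \F(\lambda - \ell \rho; \Lambda)
    & \text{if $k \le 1$,} \\
    \pt & \text{if $k \ge 2$.}
  \end{cases} \]
\end{thm}

When the wedge has several summands, all are non-empty.
The unsuspended summand $\F(\lambda; \Lambda)$, if present, is then based at $\sigma$.
Each of the others is connected or equal to $S^0$, so its base point does not matter.

Fix a non-zero $\gamma \in \Gamma$, and let $T$ be whichever of $\Lambda$ and $\Gamma \setminus \Lambda$ contains $\gamma$.
For $x \in \Gamma$ put
\[ \bar x = \text{the first of $x,\ x + \alpha,\ x + 2 \alpha,\ \dots$ which lies in $T$.} \]
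It exists because $r \ge 2$.
Finally, put
\[ I = (0, \gamma)_\Gamma, \qquad Q = I \cap T, \qquad E = \{\, x \in I \mid \bar x = \gamma \,\}. \]

\begin{prp} \label{prp : round}
  The set $E$ is an upper subset of $I$,
  and $\cpx Q \hookrightarrow \cpx{I \setminus E}$ is a homotopy equivalence.
\end{prp}

\begin{proof}
  Let $x \le y$ with $y \in T$.
  If $x \notin T$, then exactly one of $x$ and $y$ lies in $\Lambda$.
  So $y - x \notin \Lambda$, and $x + \alpha \le y$ by \eqref{eqn : alpha}.
  Repeating this step gives $\bar x \le y$.
  Thus $\bar x$ is the least element of $T$ with $x \le \bar x$.
  In particular, $x \mapsto \bar x$ preserves order, and $\bar x \le \gamma$ for $x \in I$.
  Hence $E$ is an upper subset, and $x \mapsto \bar x$ retracts $I \setminus E$ onto $Q$ with $x \le \bar x$.
\end{proof}

As $E$ is an upper subset, we recover $F(\gamma)$ from $\cpx{I \setminus E}$
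by putting back the elements of $E$ from the bottom up,
and putting back $e$ attaches a cone over $\cpx{(0, e)_\Gamma} = F(e)$.
It remains to read off $Q$ and $E$ for the two choices of $T$.

\begin{prp} \label{prp : out}
  Let $\lambda \in \Lambda$.
  Then $F(\lambda + \alpha) \simeq \susp F(\lambda)$, and $F(\lambda + k \alpha) \simeq \pt$ for $2 \le k < r$.
\end{prp}

\begin{proof}
  Take $\gamma = \lambda + k \alpha$ with $0 < k < r$.
  Rounding adds $\alpha$ to the elements of $\Lambda$ and fixes all others.
  So $E = \{ \lambda \}$ if $k = 1$ and $\lambda \neq 0$, and $E$ is empty otherwise.

  If $\gamma = \alpha$, then $Q$ is also empty by \eqref{eqn : alpha}, so $F(\alpha) = S^{-1} = \susp F(0)$.
  If $\gamma \neq \alpha$, then $Q$ has the least element $\alpha$, so $\cpx{I \setminus E}$ is contractible.
  This settles $k \ge 2$.
  For $k = 1$ we attach a cone over $F(\lambda)$ to this contractible complex,
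  and obtain $\susp F(\lambda)$ by Lemma~\ref{lem : cone}(2) with $Z = \{ \alpha \}$.
\end{proof}

\begin{prp} \label{prp : in}
  Let $\lambda \in \Lambda$. Then
  \[ F(\lambda) \simeq
  \begin{cases}
    \F(\lambda; \Lambda) & \text{if $\rho \not\le \lambda$,} \\
    \F(\lambda; \Lambda) \vee \susp F(\lambda - \rho + \alpha) & \text{if $\rho \le \lambda$.}
  \end{cases} \]
\end{prp}

\begin{proof}
  The case $\lambda = 0$ holds by convention, so take $\gamma = \lambda \neq 0$.
  Now $\cpx Q = \F(\lambda; \Lambda)$, and rounding sends $\mu + j \alpha$ to $\mu + \rho$
  for $\mu \in \Lambda$ and $0 < j < r$.
  If $\rho \not\le \lambda$, then $E$ is empty and we are done.
  Otherwise $E$ is the chain of the elements $e_j = \lambda - \rho + j \alpha$ with $0 < j < r$.

  Define $s : \Gamma \to \Lambda$ by
  \[ s(\mu) = \mu, \qquad s(\mu + j \alpha) = \mu + \sigma \qquad (\mu \in \Lambda, \ 0 < j < r). \]
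  This map preserves order: it commutes with adding elements of $\Lambda$,
  and adding $\alpha$ to $x$ raises $s(x)$ by $\sigma$, $0$ or $\tau$.
  It retracts $I$ onto $Q$, since $0 < s(x) < \bar x \le \lambda$ for $x \in I \setminus \Lambda$.
  By Lemma~\ref{lem : cone}(2), putting back $e_1$ therefore yields $\cpx Q \vee \susp F(e_1)$.
  The base point $s(e_1) \ge \sigma$ lies in the component of $\sigma$.
  For $j \ge 2$ the complex $F(e_j)$ is contractible by Proposition~\ref{prp : out},
  so putting back $e_j$ preserves the homotopy type by Lemma~\ref{lem : cone}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm : main}]
  The last two propositions give $F(\lambda) \simeq \F(\lambda; \Lambda)$ if $\ell_\rho(\lambda) = 0$, and
  \[ F(\lambda) \simeq \F(\lambda; \Lambda) \vee \susp^2 F(\lambda - \rho) \]
  otherwise.
  Induction on $\ell_\rho(\lambda)$ proves the case $k = 0$,
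  and Proposition~\ref{prp : out} then gives the cases $k \ge 1$.
\end{proof}

\section{Applications} \label{sec : app}

For a field $K$, the multi-graded Poincar\'e series of $\Lambda$ is
\[ P_\Lambda(t, \z) = \sum_{i, \lambda} \dim_K \Tor_{i, \lambda}^{K[\Lambda]}(K, K) \, t^i \z^\lambda. \]
By \cite{LS}, the coefficient of $t^i \z^\lambda$ equals $\dim_K \widetilde H_{i - 2}(\F(\lambda; \Lambda); K)$,
where $S^{-1}$ and $S^{-2}$ count as spheres of dimensions $-1$ and $-2$.

\begin{cor}[{\cite[Theorem~4.1]{T2}}]
  In the setting of Section~\ref{sec : main},
  \[ P_{\Lambda[\rho / r]}(t, \z) = \frac{1 + t \z^{\rho / r}}{1 - t^2 \z^\rho} \, P_\Lambda(t, \z). \]
\end{cor}

\begin{proof}
  Reduced homology is additive on wedges and is shifted by suspension.
  So by Theorem~\ref{thm : main}, the left side is the sum of
  $t^{2 \ell + k} \z^{\ell \rho + k \alpha} P_\Lambda(t, \z)$ over $\ell \ge 0$ and $k \in \{ 0, 1 \}$.
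\end{proof}

\section{Examples} \label{sec : exa}

We first recover the two-generator theorem of Clark and Ehrenborg \cite[Theorem~4.1]{CE}.
The submonoid of $\N$ generated by $a$ and $b$ is written $\sub{a, b}$.

\begin{exa} \label{exa : two}
  Let $a, b \ge 2$ be coprime, and let $n = \ell a b + i a + k b$ with $\ell \ge 0$, $0 \le i < b$ and $0 \le k < a$.
  Then $\F(n; \sub{a, b}) \simeq S^{2 \ell + i + k - 2}$ if $i, k \le 1$,
  and this complex is contractible otherwise.
\end{exa}

\begin{proof}
  Take $\Lambda = a \N$, $\rho = a b$ and $r = a$.
  The numbers $k b$ with $0 \le k < a$ are distinct modulo $a$,
  so $\alpha \mapsto b$ identifies $\Gamma$ with $\sub{a, b}$.
  The complex $\F(m a; \Lambda)$ is $S^{m - 2}$ for $m \le 1$, and is a simplex for $m \ge 2$.
  Hence every summand in Theorem~\ref{thm : main} is contractible,
  except possibly the last one, $\susp^{2 \ell + k} \F(i a; \Lambda)$.
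\end{proof}

To see the proof of Section~\ref{sec : main} at work, take $a = 3$, $b = 4$ and $\gamma = 15$.
Then $I = \{ 3, 4, 6, 7, 8, 9, 11, 12 \}$.
Rounding sends $4$ and $8$ to $12$, and $7$ and $11$ to $15$.
Thus $Q$ is the chain $\{ 3, 6, 9, 12 \}$ and $E = \{ 7, 11 \}$.
Putting back $7$ cones off the two points $3$ and $4$, which creates a circle.
Putting back $11$ cones off the path $3 < 7 > 4 < 8$, which changes nothing.
So $F(15) \simeq S^1$.

Reducibility of $\rho$ was used only to construct the retraction $s$, and it cannot be dropped.

\begin{exa}
  The formula of Theorem~\ref{thm : main} fails for $\Lambda = \N$ and $\rho = 1$.
\end{exa}

\begin{proof}
  Here $\Gamma = \N \alpha$, so $F(2 \rho)$ is a simplex, whereas the formula would give $S^1 \vee S^2$.
\end{proof}

\end{document}
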